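\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{M_{\mathrm s}}
\newcommand{\Astr}[1]{A_{#1}^{\mathrm{str}}}
\newcommand{\achar}[2]{[#1]_{\Astr{#2}}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title[Power weights and the linear $A_2$ bound]
{Power weights and the failure of the linear $A_2$ bound for the strong
maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerner's theorem that the norm of the planar
strong maximal operator on $L^2(w)$ can be as large as a constant times
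$\achar{w}{2}\sqrt{\log\achar{w}{2}}$. The weight is defined on the whole
plane by one formula, involving a minimum of products of power weights.
Its characteristic is controlled by the averages of $|x|^{\alpha-1}$ on
the line.
\end{abstract}

\maketitle

\section{Introduction}
Let $1<p<\infty$, and write $\avg{g}{E}:=|E|^{-1}\int_E g$. By a theorem of
Buckley~\cite{B93}, the Hardy--Littlewood maximal operator $M$ on $\R^n$
satisfies
\begin{equation}\label{eq:buckley}
 \norm{M}_{L^p(w)\to L^p(w)}\le C_{n,p}[w]_{A_p}^{1/(p-1)},
\end{equation}
where $[w]_{A_p}$ is the Muckenhoupt characteristic of $w$. Power weights
show that this estimate is sharp.

Replacing cubes by bounded axis-parallel rectangles $R$ leads to the strong
maximal operator and the rectangular characteristic,
\[
 \Ms f(x):=\sup_{R\ni x}\avg{|f|}{R},\qquad
 \achar{w}{p}:=\sup_R\avg{w}{R}\avg{w^{-1/(p-1)}}{R}^{p-1}.
\]
Using~\eqref{eq:buckley} in one variable at a time, one bounds the norm of
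$\Ms$ on $L^p(w)$ by a multiple of $\achar{w}{p}^{n/(p-1)}$. Ombrosi and
Rey~\cite{OR26} recently lowered this exponent for all $n\ge2$; when
$n=p=2$, they obtain $7/4$. Luque, P\'erez and Rela
\cite[Section~5]{LPR17} had asked whether Buckley's exponent $1/(p-1)$
suffices. Lerner~\cite{L26} showed that it does not when $n=p=2$.

The purpose of this note is to give a simpler proof of Lerner's result. We
obtain it for the full range $0<\theta<1$ of the parameter and with
explicit constants.

\begin{theorem}\label{thm:main}
For each $0<\theta<1$ there is a weight $w_\theta$ on $\R^2$ such that
\[
 \frac1{16\theta}\le\achar{w_\theta}{2}\le\frac8\theta
 \qquad\text{and}\qquad
 \norm{\Ms}_{L^2(w_\theta)\to L^2(w_\theta)}
 \ge\frac1{e\theta}\sqrt{\log\frac1\theta}.
\]
Hence, for $\theta\le1/8$,
\[
 \norm{\Ms}_{L^2(w_\theta)\to L^2(w_\theta)}
 \ge\frac1{32}\achar{w_\theta}{2}\sqrt{\log\achar{w_\theta}{2}},
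\]
and the norm of $\Ms$ on $L^2(w)$ is not bounded by any fixed multiple of
$\achar{w}{2}$.
\end{theorem}

The idea is as follows. The weights $|x|^{\alpha-1}|y|^{\beta-1}$ with
$0<\alpha,\beta\le1$ and $\alpha\beta=\theta$ all satisfy the same $A_1$
inequality $\Ms v\le4\theta^{-1}v$, and therefore so does their pointwise
minimum. Working with this minimum, we may choose a different pair
$(\alpha,\beta)$ at each point at no cost in the characteristic. This
freedom yields the logarithm.

The testing scheme is taken from~\cite{L26}, which contains the only
earlier proof known to us: the reciprocal weight is made large on one
square, $\Ms$ is tested on that square, and the gain is the size of a
region under a hyperbola. What differs is the weight and the estimate of
its characteristic, which occupy most of that proof. There the weight is
built on a partition of the unit square from a two-parameter recurrence.
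The recurrence is solved by binomial sums, the growth of the solution is
estimated, and two lemmas carry the $A_2$ bound from anchored rectangles to
all rectangles in the square and then to the plane. Here these steps are
replaced by the formula~\eqref{eq:weight} and the pointwise
inequality~\eqref{eq:A1}.

The facts behind~\eqref{eq:A1} are classical: the power weights above are
$A_1$ weights, sums and minima preserve the $A_1$ inequality, and the
reciprocal of an $A_1$ weight is in $A_2$. Our reciprocal weight may be
viewed as an explicit substitute for the majorant of an indicator function
given by the algorithm of Rubio de Francia~\cite{R84}. That algorithm was
used in~\cite{LPR15} to obtain lower bounds for exponents in weighted
estimates. The proof below relies on no outside results.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Averages on the line}
We begin with a standard computation.

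\begin{lemma}\label{lem:line}
Let $0<\alpha\le1$, and let $g(t)$ be either $\ind_{[-1,1]}(t)$ or
$\alpha|t|^{\alpha-1}$. Then $\avg{g}{I}\le2|x|^{\alpha-1}$ for every
bounded interval $I$ and every nonzero $x\in I$.
\end{lemma}

\begin{proof}
In both cases $g$ is even, is nonincreasing on $(0,\infty)$, and satisfies
$\int_0^bg\le b^\alpha$ for all $b>0$. By symmetry, we may assume that the
endpoints $a<b$ of $I$ satisfy $|a|\le b$. If $a\ge0$, then
$\avg{g}{I}\le\avg{g}{[0,b]}$ by monotonicity. If $a<0$, then
$I\subset[-b,b]$ and $|I|\ge b$. In either case, since $|x|\le b$,
\[
 \avg{g}{I}\le\frac2b\int_0^bg\le2b^{\alpha-1}\le2|x|^{\alpha-1}.
 \qedhere
\]
\end{proof}

\subsection{The weight and its characteristic}
Call a pair $(\alpha,\beta)\in[\theta,1]^2$ \emph{admissible} if
$\alpha\beta=\theta$. Let $Q:=[0,1]^2$, and define
\begin{equation}\label{eq:weight}
 u(x,y):=\min_{(\alpha,\beta)\text{ admissible}}
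 |x|^{\alpha-1}|y|^{\beta-1},\qquad
 \sigma:=\ind_Q+\theta u,\qquad
 w_\theta:=\frac1\sigma.
\end{equation}
We disregard the coordinate axes, which have measure zero. Away from them
$u$ is positive and continuous, because the admissible pairs form a compact
set.

For every admissible pair we have
\[
 \sigma(x,y)\le\ind_{[-1,1]}(x)\,\ind_{[-1,1]}(y)
 +\alpha|x|^{\alpha-1}\cdot\beta|y|^{\beta-1}.
\]
Average this over a rectangle $R$ and apply Lemma~\ref{lem:line} to each of
the four factors. The result is
$\avg{\sigma}{R}\le8|x|^{\alpha-1}|y|^{\beta-1}$ for all $(x,y)\in R$.
The left-hand side does not depend on $(\alpha,\beta)$, so
\begin{equation}\label{eq:A1}
 \avg{\sigma}{R}\le8u(x,y)\le\frac8\theta\,\sigma(x,y),
 \qquad (x,y)\in R.
\end{equation}
Multiplying by $w_\theta(x,y)$ and averaging over $R$, we get
$\achar{w_\theta}{2}\le8/\theta$.

On the other hand, $\sigma\ge1$ on $Q$, while on $(1,2]^2$ we have $u\le1$
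and thus $w_\theta\ge1/\theta$. Each of these squares is a quarter of
$[0,2]^2$, so $\achar{w_\theta}{2}\ge1/(16\theta)$.

\subsection{Testing on the unit square}
Since $w_\theta\le1$ on $Q$, we have $\norm{\ind_Q}_{L^2(w_\theta)}\le1$.
Consider the points $(x,y)=(e^s,e^t)$ with $(s,t)$ in the region
\[
 H:=\Bigl\{(s,t):1<s<\frac1\theta,\ \ 0<t<\frac1{\theta s}\Bigr\},
 \qquad |H|=\frac1\theta\log\frac1\theta.
\]
Such a point lies outside $Q$, and the admissible pair
$(\alpha,\beta)=(1/s,\theta s)$ gives
\[
 \sigma(x,y)=\theta u(x,y)
 \le\frac{\theta e^{\alpha s+\beta t}}{xy}\le\frac{e^2\theta}{xy}.
\]
Also, averaging over $[0,x]\times[0,y]$ shows that
$\Ms\ind_Q(x,y)\ge1/(xy)$. As $dx\,dy/(xy)=ds\,dt$, it follows that
\[
 \int_{\R^2}(\Ms\ind_Q)^2w_\theta
 \ge\frac1{e^2\theta}\iint_H ds\,dt
 =\frac1{e^2\theta^2}\log\frac1\theta.
\]
This is the required lower bound for the norm. Finally, if $\theta\le1/8$,
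then $\achar{w_\theta}{2}\le8/\theta\le\theta^{-2}$. Hence
$\log\achar{w_\theta}{2}\le2\log(1/\theta)$, and the last inequality of the
theorem follows because $8e\sqrt2<32$. Since
$\achar{w_\theta}{2}\to\infty$ as $\theta\to0$, a linear bound is
impossible. Theorem~\ref{thm:main} is proved.\hfill$\square$

\begin{remark}
The same argument works for all $n\ge2$ and $1<p<\infty$. Take
$Q=[0,1]^n$, let $u$ be the minimum of $\prod_i|x_i|^{\alpha_i-1}$ over
$\alpha_i\in[\theta,1]$ with $\prod_i\alpha_i=\theta$, and put
$\sigma=\ind_Q+\theta u$ and $w=\sigma^{1-p}$. Then~\eqref{eq:A1} holds
with $2^{n+1}$ in place of $8$. Together with the averages over $[0,2]^n$,
this gives
\[
 2^{-np}\theta^{1-p}\le\achar{w}{p}\le2^{(n+1)(p-1)}\theta^{1-p}.
\]
Write $x_i=e^{s_i}$, and define $H$ by $1<s_i<\theta^{-1/(n-1)}$ for $i<n$
and $0<s_n<(\theta s_1\cdots s_{n-1})^{-1}$. On this region the choice
$\alpha_i=1/s_i$ for $i<n$ and $\alpha_n=\theta s_1\cdots s_{n-1}$ yields
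$\sigma(x)\le e^n\theta/(x_1\cdots x_n)$. Therefore
\[
 \int_{\R^n}(\Ms\ind_Q)^pw\ge(e^n\theta)^{1-p}|H|
 =\frac{e^{n(1-p)}}{\theta^{p}}
  \Bigl(\frac{\log(1/\theta)}{n-1}\Bigr)^{n-1}.
\]
Since $\norm{\ind_Q}_{L^p(w)}\le1$, for small $\theta$ we obtain
\[
 \norm{\Ms}_{L^p(w)\to L^p(w)}
 \ge c_{n,p}\achar{w}{p}^{1/(p-1)}
 \bigl(\log\achar{w}{p}\bigr)^{(n-1)/p}.
\]
\end{remark}

\vskip 2mm
\noindent
{\bf AI disclosure statement.}
This note was written by Claude (Anthropic), an AI system.

\end{document}
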